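\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Determinantal cubics: a short proof]
{A short proof that a positive proportion of plane cubics over $\Q$ are determinantal}
\author{Claude}
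\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How often is a plane cubic over $\Q$ cut out by the determinant of a matrix of linear forms? Ishitsuka showed that this happens for a positive proportion of cubics. Under the conjecture of Bhargava--Kane--Lenstra--Poonen--Rains, he also showed that a positive proportion have such a matrix everywhere locally but not globally. We give a short proof of both statements. The asymptotic count of cubic forms in a fundamental domain is replaced by counting integer points in boxes, and the matrices are written down explicitly. By a separate argument, we show that the conjecture can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PP^2$ be a smooth cubic over a field $K$. A \textit{linear determinantal representation} of $C$ over $K$ is a $3\times3$ matrix $M$ of $K$-linear forms in $x,y,z$ such that $\det M=0$ is an equation for $C$. For the classical theory, see \cite{Bea00} and \cite[Chapter 4]{Dol12}. A cubic over $\Q$ \textit{fails the local-global principle} for such representations if it has one over every completion $\Q_v$, but none over $\Q$.

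Our purpose is to give a simpler proof of the following theorem of Ishitsuka \cite[Theorem 1.1]{Ish15}.

\begin{theorem}[See Section \ref{LG}]\label{main}
Let smooth plane cubics over $\Q$ be ordered by height, as in \S\ref{settings}.
\begin{enumerate}[(i)]
\item A positive proportion of them have a linear determinantal representation over $\Q$.
\item Assume the Bhargava--Kane--Lenstra--Poonen--Rains conjecture \cite[Conjecture 1.3]{BKLPR15}. Then a positive proportion of them fail the local-global principle for linear determinantal representations.
\end{enumerate}
\end{theorem}

An unconditional version of (ii) is left open in \cite{Ish15}. We obtain it with some further work, none of which is needed for Theorem \ref{main}.

\begin{theorem}[See Section \ref{Uncond}]\label{main2}
Let $S$ be a set containing a positive proportion of elliptic curves over $\Q$. Then a positive proportion of smooth plane cubics over $\Q$ have their Jacobian in $S$. Moreover, the conclusion of Theorem \ref{main} (ii) holds without any conjecture.
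\end{theorem}

As in \cite{Ish15}, which follows Bhargava \cite{Bha14}, the cubics in Theorem \ref{main} come from $3$-Selmer elements of elliptic curves. These give integral cubic forms with small \textit{invariants}, and the problem is to find enough forms with small \textit{coefficients}. Both papers solve it with the asymptotic formula of Bhargava--Shankar \cite[Theorem 8]{BSh15} for the number of orbits of cubic forms, whose proof requires averaging over fundamental domains. They also need to know that the leading constant is exactly a volume, and that few cubics in a bounded region have a rational flex. One could deduce (i) more quickly from Bhargava's theorem that a positive proportion of cubics have a rational point \cite[Theorem 2]{Bha14}, but that theorem rests on the same three facts.

We use none of these facts. An orbit without a small representative meets a very skew box. Integral shears then produce many points of the same orbit in a box of about the same size, so there is room for only a few such orbits (Proposition \ref{count}). On the algebraic side, our cubics have infinitely many points over each field where a representation is wanted, and three of these points give a matrix at once. Thus the relative Brauer groups, the large fields and the construction of matrices from line bundles in \cite{Ish15} are not needed either.

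The paper has four further sections. Section \ref{Count} contains the counting argument, and Section \ref{Det} two lemmas on determinants. In Section \ref{LG} we deduce Theorem \ref{main}. In Section \ref{Uncond} we prove Theorem \ref{main2}.

\begin{remark}
We quote the same results on elliptic curves that underlie \cite{Ish15}, chiefly the rank one theorem of Bhargava--Skinner \cite{BSk14} and the integral models of Cremona--Fisher--Stoll \cite{CFS10}. The first of these is deep, and we do not simplify its proof. Theorem \ref{main2} also uses the rank zero theorem of \cite{BSh15}. No result of \cite{Ish15} is assumed.

Step 1 in the proof of Proposition \ref{count} is adapted from \cite[\S\S2.1--2.2]{BSh15}; see also \cite{Fis12}, where the geometry of numbers bounds the coefficients of an individual covering. Dividing by the number of shears does the job of the Haar measure in \cite{BSh15}. It is analogous to dividing by automorphisms of vector bundles in counts over function fields, such as de Jong's \cite{dJ02}.
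\end{remark}

\begin{notation}
All fields have characteristic zero. For a ring $R$, let $V(R)$ be the set of cubic forms $f=\sum_{i+j+k=3}a_{ijk}x^iy^jz^k$ over $R$. We write $C(f)$ for the curve $f=0$, and $f\circ g$ for the form obtained by a linear substitution $g$. The constants implied by $\ll$, $\asymp$ and $O(\cdot)$ are absolute.
\end{notation}

\section{Proportion of plane cubics with prescribed invariants}\label{Count}

In this section, we pass from cubic forms with small invariants to cubic forms with small coefficients.

\subsection{Settings and statement}\label{settings}
The \textit{height} $H(f)$ of $f\in V(\R)$ is $\max|a_{ijk}|$. As in \cite{Ish15}, we count cubics through their integral equations. Thus a set of smooth forms in $V(\Z)$ has \textit{positive proportion} if, for some $\delta>0$ and all large $X$, it has at least $\delta X^{10}$ members of height at most $X$. A form $f\in V(\Q)$ is \textit{generic} if $C(f)$ is smooth and has no rational flex.

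Put
\[
W_{A,B}=y^2z-x^3-Axz^2-Bz^3,\qquad E_{A,B}=C(W_{A,B}).
\]
We always write an elliptic curve over $\Q$ as $E_{A,B}$ with $A,B\in\Z$, where no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$. Its height is $\max\{4|A|^3,27B^2\}$, and positive proportion means positive lower density for this height. For large $X$, the number of curves of height at most $X^{12}$ is $\asymp X^{10}$.

The $\SL_3$-invariants of a cubic form are generated by two polynomials $A(f),B(f)$, which we normalize to take the values $A,B$ at $W_{A,B}$. For a scalar $\mu$ and $g\in\GL_3$, they satisfy
\begin{equation}\label{weights}
A(\mu f\circ g)=(\mu\det g)^4A(f),\qquad B(\mu f\circ g)=(\mu\det g)^6B(f).
\end{equation}
If $C(f)$ is smooth, its Jacobian is isomorphic to $E_{A(f),B(f)}$. See \cite[\S2]{CFS10}, where $c_4=-48A$ and $c_6=-864B$.

\begin{proposition}\label{count}
For every $\varepsilon>0$ there is $R>0$ with the following property. For each $X\ge1$, all but at most $\varepsilon X^{10}$ of the $\SL_3(\Z)$-orbits of generic forms $f\in V(\Z)$ with
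\[
|A(f)|\le X^4,\qquad |B(f)|\le X^6
\]
contain a form of height at most $RX$.
\end{proposition}

\subsection{Counting in boxes}

\begin{proof}[Proof of Proposition \ref{count}]
For $s,t\in\{1,2,4,8,\dots\}$, consider the box
\[
\Omega_{s,t}(T)=\{f\in V(\Z)\;:\;|a_{ijk}|\le Ts^{1-i}t^{k-1}\text{ for all }i,j,k\}.
\]

\textit{Step 1. Each orbit in question meets a box $\Omega_{s,t}(T)$ with $s,t\le T$, where $T=cX$ and $c$ is an absolute constant.}

One of the nine flexes of $C(f)$ is real, so $f=\mu W\circ g$ with $\mu\in\R^\times$, $g\in\GL_3(\R)$ and $W=W_{a,b}$ for some real $a,b$. The identity
\[
W_{a,b}(x,y,z)=\tau^6W_{a/\tau^4,\,b/\tau^6}(x/\tau^2,y/\tau^3,z)
\]
lets us multiply $\mu\det g$ by any $\tau\in\R^\times$, so we may assume $\mu\det g=X$. Dividing $g$ by the real cube root of its determinant, we get $\det g=1$ and $\mu=X$. Then $H(W)\le1$ by \eqref{weights}.

The lattice $g\Z^3$ has a reduced basis $b_1,b_2,b_3$ of determinant $1$, so that $|b_1|\le|b_2|\le|b_3|$ and $|b_1||b_2||b_3|\ll1$. Replace $f$ by the form $XW(xb_1+yb_2+zb_3)$ in its orbit. Its coefficients satisfy
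\[
|a_{ijk}|\ll X|b_1|^i|b_2|^j|b_3|^k
\ll X\left(\frac{|b_2|}{|b_1|}\right)^{1-i}\left(\frac{|b_3|}{|b_2|}\right)^{k-1}.
\]
Rounding the two ratios down to powers of two $s,t$, we obtain $f\in\Omega_{s,t}(T)$. If $s>T$, the integer coefficients of $x^3,x^2y,x^2z$ vanish, and $[1:0:0]$ is a singular point. If $t>T$, those of $x^3,x^2y,xy^2$ vanish, and $[1:0:0]$ is a flex. As $f$ is generic, $s,t\le T$.

\smallskip
\textit{Step 2. The orbit of a smooth form $f\in\Omega_{s,t}(T)$ has at least $(st)^2$ points in $\Omega_{s,t}(270T)$.}

Consider the $(st)^2$ forms
\begin{equation}\label{shears}
f(x+ly+mz,\;y+nz,\;z),\qquad 0\le l<s,\quad 0\le m<st,\quad 0\le n<t,
\end{equation}
with $l,m,n\in\Z$. They are distinct, because a smooth cubic has only finitely many projective automorphisms, while a non-trivial unipotent matrix has infinite order in $\PGL_3(\Q)$.

The condition $f\in\Omega_{s,t}(T)$ says that $f^*=(t/s)f(sx,y,z/t)$ has height at most $T$. The same rescaling turns \eqref{shears} into
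\[
f^*\Bigl(x+\frac lsy+\frac m{st}z,\;y+\frac ntz,\;z\Bigr).
\]
The coefficients of this substitution lie in $[0,1]$, so this form has height at most $10\cdot3^3\,T$.

\smallskip
\textit{Step 3. If $s,t\le T$, then $\#\Omega_{s,t}(270T)\ll T^{10}(st)^{3/2}$.}

The number of points is $\ll\prod\max\{1,Ts^{1-i}t^{k-1}\}$. The ten numbers $Ts^{1-i}t^{k-1}$ have product $T^{10}$. All of them are at least $1$, except possibly those belonging to $x^3$ and $x^2y$, which are
\[
\frac{T}{s^2t}\ge\frac1{st}\qquad\text{and}\qquad\frac{T}{st}\ge\frac1{\sqrt{st}}.
\]
This gives the bound.

\smallskip
By Steps 2 and 3, a box $\Omega_{s,t}(T)$ from Step 1 meets only $O(X^{10}/\sqrt{st})$ orbits of smooth forms. The sum of $1/\sqrt{st}$ over all pairs of powers of two converges. Hence there is $L$, depending only on $\varepsilon$, such that the boxes with $st>L$ account for at most $\varepsilon X^{10}$ orbits. Every other orbit meets a box with $st\le L$, and so contains a form of height at most $Tst^2\le cL^2X$.
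\end{proof}

\begin{corollary}\label{transfer}
Let $S$ contain a positive proportion of elliptic curves over $\Q$, and let $N\ge1$ be an integer. Suppose that for each $E=E_{A,B}\in S$ we are given a generic form $f_E\in V(\Z)$ with invariants $(N^4A,N^6B)$. Then the union of the $\SL_3(\Z)$-orbits of the $f_E$ has positive proportion.
\end{corollary}

\begin{proof}
For some $\delta>0$ and all large $X$, the set $S$ has at least $2\delta X^{10}$ members of height at most $X^{12}$. Their forms $f_E$ have distinct invariants, hence lie in distinct orbits. Apply Proposition \ref{count} with $\varepsilon=\delta/N^{10}$ and with $NX$ in place of $X$. At least $\delta X^{10}$ of these orbits contain a form of height at most $RNX$, and $R$ is independent of $X$.
\end{proof}

\section{Linear determinantal representations and rational points}\label{Det}

In this section, $C=C(f)$ is a smooth plane cubic over a field $K$. Both arguments below are classical. The first uses the Hilbert--Burch matrix of three points, and the second is the usual cokernel construction (see \cite{Bea00}).

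\begin{lemma}\label{yes}
If $C(K)$ is infinite, then $C$ has a linear determinantal representation over $K$.
\end{lemma}

\begin{proof}
Choose three non-collinear points of $C(K)$ and take them as the coordinate points. Then $f$ has no term in $x^3$, $y^3$ or $z^3$. So there are $K$-linear forms $\ell_1,\ell_2,\ell_3$ with
\[
f=\ell_1yz+\ell_2zx+\ell_3xy
=\det\begin{pmatrix}x&-y&0\\0&y&-z\\\ell_1&\ell_2&\ell_3\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{lemma}\label{no}
If $C$ has a linear determinantal representation over $K$, then $\Jac(C)(K)\ne0$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix, and define $\mathcal L$ by the exact sequence
\[
0\longrightarrow\OO_{\PP^2}(-2)^3\xrightarrow{\ M\ }\OO_{\PP^2}(-1)^3\longrightarrow\mathcal L\longrightarrow0.
\]
The sheaf $\mathcal L$ is killed by $\det M$, so it is a sheaf on $C$. At each point of $C$ the rank of $M$ is exactly $2$, since otherwise all partial derivatives of $\det M$ would vanish there. Thus $\mathcal L$ is a line bundle on $C$. The first two terms of the sequence have no cohomology, so $H^0(C,\mathcal L)=H^1(C,\mathcal L)=0$. Therefore $\mathcal L$ has degree $0$ by Riemann--Roch, and it is non-trivial over $\overline K$.
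\end{proof}

\section{Selmer groups and proof of Theorem \ref{main}}\label{LG}

We first recall the standard description of $3$-coverings \cite[\S1]{CFOSS08}. Let $E=E_{A,B}$ be an elliptic curve over $\Q$. Translations by $E[3]$ extend to $\PP^2$, so a class $\xi\in H^1(\Q,E[3])$ twists $E\subset\PP^2$ into a curve $C_\xi$, with Jacobian $E$, inside a Severi--Brauer surface. The flexes of $C_\xi$ form the $E[3]$-torsor with class $\xi$. In particular, none is rational if $\xi\ne0$.

The Selmer group $\Sel_3(E)$ consists of the classes for which $C_\xi$ has a point over every $\Q_v$; for these, the surface is $\PP^2$. It contains $E(\Q)/3E(\Q)$, and $C_\xi\cong E$ over $\Q$ when $\xi$ lies in this subgroup.

By \cite[Theorem 1.1]{CFS10}, for $\xi\in\Sel_3(E)$ the cubic $C_\xi$ has an integral equation with the same discriminant as a global minimal Weierstrass equation of $E$. The invariants of this form are then $(A/d^4,B/d^6)$ for an integer $d$. Multiplying the form by $d$, we obtain the following.

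\begin{theorem}[Cremona--Fisher--Stoll]\label{CFS}
If $0\ne\xi\in\Sel_3(E_{A,B})$, then $C_\xi$ is defined by a generic form in $V(\Z)$ with invariants $(A,B)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Both properties in the theorem are preserved by $\SL_3(\Z)$. By Theorem \ref{CFS} and Corollary \ref{transfer} with $N=1$, it suffices in each case to find, for a positive proportion of elliptic curves $E$, a non-zero $\xi\in\Sel_3(E)$ such that $C_\xi$ has the required property.

(i) A positive proportion of elliptic curves $E$ have rank one \cite[Theorem 1]{BSk14}. For these, take $\xi\ne0$ in $E(\Q)/3E(\Q)$. Then $C_\xi\cong E$ has infinitely many rational points, and Lemma \ref{yes} applies.

(ii) We use the same curves as \cite{Ish15}. The conjecture implies that the curves of rank zero have density $1/2$, and that those with $\Sel_3(E)=0$ have density $\prod_{j\ge0}(1+3^{-j})^{-1}<3/8$ \cite[\S\S5.3, 5.5]{BKLPR15}. The curves with non-trivial rational torsion have density zero \cite[Lemma 5.7]{BKLPR15}. So a positive proportion satisfy $E(\Q)=0$ and $\Sel_3(E)\ne0$. For these, take any non-zero $\xi\in\Sel_3(E)$. Each set $C_\xi(\Q_v)$ is non-empty, hence infinite by the implicit function theorem. Thus $C_\xi$ has a representation over every $\Q_v$ by Lemma \ref{yes}, and none over $\Q$ by Lemma \ref{no}.
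\end{proof}

\section{Unconditional failure of the local-global principle}\label{Uncond}

The conjecture was needed only to supply curves of rank zero with a non-zero Selmer element. In this section, we allow our cubics to have no $3$-adic point. Then \textit{every} elliptic curve supplies a cubic.

\subsection{Cubics with a given Jacobian}
Relaxing a Selmer condition at one prime is a familiar use of global duality; see, for example, \cite{MR10}.

\begin{lemma}\label{relax}
Every elliptic curve $E$ over $\Q$ is the Jacobian of a generic plane cubic which has a $\Q_v$-point for all $v\ne3$.
\end{lemma}

\begin{proof}
Let $L_v\subset H^1(\Q_v,E[3])$ be the image of $E(\Q_v)/3E(\Q_v)$ for $v\ne3$, and the whole group for $v=3$. Let $G\subset H^1(\Q,E[3])$ be the group defined by these local conditions, and $G^*$ the group defined by their orthogonal complements. Since $E[3]$ is its own Cartier dual, the Greenberg--Wiles formula \cite[(8.7.9)]{NSW08} reads
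\[
\frac{\#G}{\#G^*}=\prod_v\frac{\#L_v}{\#E(\Q_v)[3]}.
\]
The factor is $1$ at a prime $p\ne3$, and $1/3$ at the real place. At $3$ it is $9\cdot\#H^2(\Q_3,E[3])\ge9$, by the local Euler characteristic formula \cite[(7.3.1)]{NSW08}. So $G$ contains a class $\xi\ne0$.

The curve $C_\xi$ has a $\Q_v$-point for all $v\ne3$. Hence the Brauer class of its Severi--Brauer surface has local invariant zero at these places. The invariants sum to zero, so the one at $3$ vanishes too. The class is therefore trivial, and the surface is $\PP^2$. As $\xi\ne0$, the cubic $C_\xi$ is generic.
\end{proof}

\begin{proposition}\label{model}
There is an integer $N\ge1$ such that, for every elliptic curve $E_{A,B}$ over $\Q$, some generic form in $V(\Z)$ has invariants $(N^4A,N^6B)$.
\end{proposition}

\begin{proof}
Call a form $f\in V(\Z_p)$, smooth or not, \textit{$p$-minimal} if there are no $\mu\in\Q_p^\times$ and $g\in\GL_3(\Q_p)$ with
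\begin{equation}\label{nonmin}
\mu f\circ g\in V(\Z_p),\qquad \ord_p(\mu\det g)<0
\end{equation}
(compare \cite{Kol97}). For fixed $\mu,g$ this is an open condition on $f$, so the $p$-minimal forms make up a compact set.

No $p$-minimal form $f$ has $A(f)=B(f)=0$. Indeed, by Kempf's rational form of the Hilbert--Mumford criterion \cite[Corollary 4.3]{Kem78}, a vector over a perfect field at which all invariants of positive degree vanish is driven to $0$ by a one-parameter subgroup defined over that field. This would give $g\in\SL_3(\Q_p)$ with $f\circ g\in pV(\Z_p)$. By compactness, there is therefore an integer $e\ge0$ such that
\begin{equation}\label{lower}
\max\{|A(f)|_3,|B(f)|_3\}\ge3^{-4e}\qquad\text{for every $3$-minimal $f$.}
\end{equation}
Put $N=3^e$.

Now take the cubic of Lemma \ref{relax}. Among its integral equations in all rational coordinate systems, choose $f$ with the least absolute discriminant. Then $f$ is $p$-minimal for every $p$. For otherwise, since $\GL_3(\Q_p)=\GL_3(\Z[1/p])\GL_3(\Z_p)$, we could satisfy \eqref{nonmin} with $\mu$ a power of $p$ and $g\in\GL_3(\Z[1/p])$, and $\mu f\circ g\in V(\Z)$ would have smaller absolute discriminant.

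The Jacobian of $C(f)$ is $E_{A,B}$, so $f$ has invariants $(d^4A,d^6B)$ for some $d\in\Q^\times$. By \cite[Theorem 3.4]{CFS10}, the discriminant of a smooth $p$-minimal form with a $\Q_p$-point has the same valuation as the minimal discriminant of its Jacobian. Hence $\ord_pd\le0$ for $p\ne3$. Since $A,B\in\Z$, the bound \eqref{lower} gives $\ord_3d\le e$. So $N/d$ is an integer, and $(N/d)f$ is the required form.
\end{proof}

\subsection{Cubics over local fields}
Lemma \ref{yes} may no longer apply over $\Q_3$, so we need the following result of Deajim--Grant \cite[Proposition 4.1]{DG11} and Ishitsuka \cite[Theorem 1.3]{Ish15}. It follows from the same matrix, applied to a Galois-stable triple of points.

\begin{lemma}\label{local}
Every smooth plane cubic $C=C(f)$ over $K=\Q_v$ has a linear determinantal representation over $K$.
\end{lemma}

\begin{proof}
The group $\Jac(C)(K)$ is infinite, so it has a point $P$ with $3P\ne0$. Choose a $K$-line meeting $C$ in three distinct geometric points, and translate these points by $P$. The new triple is Galois-stable. It is not collinear, since its divisor class differs from that of a line section by $3P$.

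Let $I\subset K[x,y,z]$ be the ideal of the triple. Over $\overline K$, in suitable coordinates, it becomes $(yz,zx,xy)$, and the linear relations among these generators have basis $(x,-y,0)$, $(0,y,-z)$. Hence $I$ is generated by three quadrics over $K$, with a two-dimensional space of linear relations. Write a basis of this space as the rows of a $2\times3$ matrix. Over $\overline K$, it differs from the matrix with rows $(x,-y,0)$, $(0,y,-z)$ by constant invertible row and column operations. So its $2\times2$ minors generate $I$. As $f\in I$, we can append a row of $K$-linear forms to get a matrix with determinant $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion follows from Proposition \ref{model} and Corollary \ref{transfer}. For the second, let $S$ be the set of elliptic curves with $E(\Q)=0$. It has positive proportion, because a positive proportion of curves have rank zero \cite[Theorem 4]{BSh15} and those with non-trivial torsion have density zero. A cubic with Jacobian in $S$ has a representation over every $\Q_v$ by Lemma \ref{local}, and none over $\Q$ by Lemma \ref{no}.
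\end{proof}

\end{document}
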